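\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title{Tumbling kernel of kinetic chemotaxis determined\\ without velocity control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacteria that respond to a chemical stimulus are described by a kinetic equation whose tumbling kernel $K(x,v,v')$ gives the rate of turning from $v'$ to $v$. The population density is known to determine $K$ if the experimenter can prescribe the initial swimming direction of the cells. Can this microscopic requirement be removed? We show that the answer depends on the dimension. In the plane, the densities generated by isotropic initial data determine every smooth kernel that is constant outside a disc, provided the observation lasts longer than a cell needs to cross the disc. No smallness, symmetry or parametric form is assumed. In three dimensions the statement is false, even arbitrarily close to a constant kernel. It remains true for kernels built from a direction dependent tumbling rate and an unknown law of the turning angle. The method also determines the phase function in optical tomography from isotropic sources and angularly averaged detectors outside the medium.
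\end{abstract}

\noindent\textbf{Keywords:} kinetic chemotaxis; inverse transport; isotropic sources; angularly averaged data; global uniqueness; Toeplitz operators

\section{Introduction}

Many bacteria, E.~coli among them, swim in straight runs separated by tumbles, during which a new direction is chosen. A chemical stimulus biases the tumbles and so steers the population. The usual statistical description of this process \cite{Alt,ODA} is the kinetic chemotaxis equation
\begin{equation}\label{eq:model}
\partial_t f+v\cdot\nabla_x f=\cL f-\sigma f,\qquad f|_{t=0}=\phi ,
\end{equation}
for the phase space density $f(x,t,v)$, where $x\in\rr^d$, $d\in\{2,3\}$, and $v\in V=\mathbb{S}^{d-1}$. Gain and loss are both given by the tumbling kernel $K$:
\begin{equation}\label{eq:gainloss}
\cL f(x,t,v)=\int_V K(x,v,v')f(x,t,v')\rd v',\qquad
\sigma(x,v)=\int_V K(x,v',v)\rd v' .
\end{equation}

The kernel describes how a species reacts to its environment, and one would like to infer it from experiments. A camera, however, records only the density
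\[
\rho=\av{f}:=\int_V f\rd v .
\]
Hellmuth, Klingenberg, Li and Tang \cite{HKLT} asked whether such macroscopic information determines the microscopic kernel. They proved that it does when $\phi$ may concentrate at one position and one velocity. Their measurement is macroscopic, but their preparation is not, because the cells have to be aimed. A drop of culture has a density that can be chosen, while its cells swim in all directions. This leads to the fully macroscopic form of the question: \emph{if only the initial density can be chosen, and only the density can be observed, is $K$ determined?}

Now both velocity arguments of $K$ are averaged. A cell released at $y$ and found at $x$ after one tumble may have tumbled anywhere on an ellipse or ellipsoid with foci $x$ and $y$. The singular decomposition used in \cite{HKLT} therefore no longer isolates a value of $K$. We prove that the answer is nevertheless yes in the plane, for all smooth kernels that are constant outside a bounded set. In three dimensions it is no, because the density cannot distinguish certain chiral kernels from their mirror images.

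The planar proof has three steps. First, linear combinations of isotropic releases outside the stimulated region produce any incoming plane wave that is symmetric about its direction of travel. In the plane such a wave is a superposition of pairs of beams, and high frequency pairs give pointwise identities for the difference of two kernels with the same data. Second, Hardy space arguments show that at each point the two kernels are equal or are transposes of each other. Third, their difference then solves a linear differential equation with no nonzero compactly supported solution.

Earlier uniqueness results for general kernels use angular resolution. Choulli and Stefanov \cite{CS} resolve both sources and detectors. Resolved sources with averaged detectors are treated by Langmore \cite{Langmore} and in \cite{HKLT}, with a numerical counterpart in \cite{HKLT2}. For data averaged on both sides, the closest work is that of Bal and Jollivet \cite{BJ}. From time dependent boundary data they recover the attenuation and, under further hypotheses, the factor $k_0$ in $K=k_0(x)g(v,v')$ with $g$ known. See \cite{BLM,BM} for stationary and time harmonic data and \cite{Bal} for a survey. For a homogeneous rotation invariant medium, the recovery of the scattering law from a density goes back to Case \cite{Case}. Carrillo, Ma and Tang \cite{CMT} estimate a two-velocity kernel from density and flux, without addressing uniqueness. To our knowledge, no previous theorem determines a general kernel $K(x,v,v')$ from data without any angular resolution.

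Some of our tools come from elsewhere. Approximation by solutions with exterior sources is a standard device, used for instance in \cite{GSU}. The splitting into positive and negative angular modes is familiar from planar tomography \cite{ABK}. We also use a theorem of Hartman and Wintner on Toeplitz operators \cite{HW}, whose short proof we recall.

Section~\ref{sec:setup} describes the experiment and states the results. Section~\ref{sec:sigma} determines $\sigma$. Section~\ref{sec:beams} extracts velocity information from isotropic data, and Section~\ref{sec:K} uses it to determine $K$ in the plane. Section~\ref{sec:3d} treats three dimensions and exterior data. Section~\ref{sec:concl} lists open problems.

\section{Problem setup}\label{sec:setup}

We consider a fixed stimulus confined to the ball $D=\{|x|\le R\}$. Outside $D$ the cells tumble without bias. For a constant $\kappa\ge0$, the admissible set is
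\[
\mathcal{A}_K=\{K\in C^\infty(\rr^d\times V\times V)\mid K\ge0,\ K=\kappa\text{ for }|x|\ge R\}.
\]
In an experiment, cells are released with an isotropic distribution $\phi=\phi(x)$, and their density $\rho_\phi$ is recorded up to time $T$. Throughout the paper,
\[
2R<T\le\infty .
\]
The data form the density-to-density map
\[
\Lambda_K:\ C_c^\infty(\rr^d)\ni\phi\ \mapsto\ \rho_\phi|_{\rr^d\times(0,T)} .
\]
By linearity and continuity, its values on nonnegative $\phi$ determine it on complex $L^2(\rr^d)$. Since the speed is one, only sources and detectors within distance $T$ of $D$ carry information. Our main result is the following.

\begin{theorem}[Uniqueness in the plane]\label{thm:2d}
Let $d=2$, $T>2R$ and $K_1,K_2\in\mathcal{A}_K$. If $\Lambda_{K_1}=\Lambda_{K_2}$, then $K_1=K_2$.
\end{theorem}

In three dimensions some restriction on the kernel is necessary.

\begin{theorem}[Three dimensions]\label{thm:3d}
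Let $d=3$ and $\kappa>0$.
\begin{enumerate}
\item[(a)] Let $h\in C_c^\infty((0,R))$ be real with $R\|h\|_\infty<\kappa$. The admissible kernels
\[
K_\pm(x,v,v')=\kappa\pm h(|x|)\,x\cdot(v\times v')
\]
satisfy $\Lambda_{K_+}=\Lambda_{K_-}$, even for $T=\infty$.
\item[(b)] The map $K\mapsto\Lambda_K$ is injective on the admissible kernels of the form $\sigma(x,v')P(x,v\cdot v')$ whose loss rate $\sigma$ is positive.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:model} is also the radiative transfer equation. In that setting $\sigma$ is not tied to $K$, and the interior of the medium is not accessible.

\begin{theorem}[Exterior data]\label{thm:ext}
Let $d\in\{2,3\}$. In \eqref{eq:model}, let $\sigma=\sigma(x)$ and $K=k(x,v\cdot v')$ be independent, real, smooth coefficients that vanish for $|x|\ge R$. The values of $\rho_\phi$ on $(\rr^d\setminus D)\times(0,T)$, for all $\phi\in C_c^\infty(\rr^d\setminus D)$, determine $\sigma$. They also determine $k(x,\cos\vartheta)$ for all $x$ and all $\vartheta\in[0,\pi]$ with $\cos(\vartheta/2)\ge 2R/T$. For $T=\infty$ they determine $k$ completely.
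\end{theorem}

To treat the theorems together, we write $\cO$ for the region of sources and detectors. Thus $\cO=\rr^d$ in Theorems~\ref{thm:2d} and~\ref{thm:3d}, while $\cO=\rr^d\setminus D$ and $\kappa=0$ in Theorem~\ref{thm:ext}.

\section{Determining $\sigma$}\label{sec:sigma}

The loss rate is carried by the cells that have not tumbled. These can be recognized without velocity control, since they travel the greatest possible distance. The argument is the classical one \cite{CS,BJ}.

\begin{proposition}\label{prop:sigma}
In each of the three settings, the data determine $\sigma$.
\end{proposition}

\begin{proof}
Fix $0<t<T$. Expanding the solution in powers of $\cL$ gives
\[
\int\psi(x)\rho_\phi(x,t)\rd x=\sum_{n\ge0}\int\psi(x)\phi(y)\rd\mu_n(x,y),
\]
where the term $n=0$ is
\[
\int_{\rr^d}\int_V\psi(x)\,\phi(x-tv)\,e^{-\int_0^t\sigma(x-sv,v)\rd s}\rd v\rd x .
\]
For $n\ge1$, the measure $\mu_n$ is the image under $y=x-\sum_{j=0}^n s_jv_j$ of a measure with density at most $C^{n+1}$ in the variables $(x,v_0,\dots,v_n,s)$. Here $s$ ranges over the simplex $s_j\ge0$, $\sum s_j=t$. So $\sum\mu_n$ is locally finite, and the data determine it on $\cO\times\cO$.

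If all $s_j>0$, then $|\sum s_jv_j|=t$ forces $v_0=\dots=v_n$. Hence the set $\{|x-y|=t\}$ is null for every $\mu_n$ with $n\ge1$, while it carries $\mu_0$. We therefore know $\int_0^t\sigma(x-sv,v)\rd s$ whenever $x$ and $x-tv$ lie in $\cO$. If $\cO=\rr^d$, differentiate at $t=0$. In Theorem~\ref{thm:ext}, the condition $T>2R$ gives all line integrals of $\sigma(x)$, and the X-ray transform is injective.
\end{proof}

\section{Velocity information from isotropic data}\label{sec:beams}

From now on $K_1$ and $K_2$ belong to two media with the same data, and $\sigma$ is their common loss rate. The functions
\[
a=\sigma-|V|\kappa,\qquad k_j=K_j-\kappa,\qquad B=K_1-K_2
\]
are real and smooth, and they vanish for $|x|\ge R$. The attenuation factors
\begin{equation}\label{eq:E}
E_\pm(x,v)=\exp\Big(-\int_0^\infty a(x\pm sv,v)\rd s\Big)
\quad\text{satisfy}\quad v\cdot\nabla_xE_\pm=\pm aE_\pm .
\end{equation}
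For a smooth kernel $C$ and distributions $f,g$ on $V$, we write
\[
Cf=\int_V C(\cdot,v')f(v')\rd v',\qquad C(g,f)=\av{g\,Cf},\qquad C^\top(v,v')=C(v',v).
\]
All pairings are bilinear, and we often suppress $x$. For $\xi\in V$ and $2R/T<\omega<1$, put
\[
p(v)=v\cdot\xi-\omega,\qquad u_\pm^n=(p\mp i0)^{-n},\qquad u=u_+ .
\]
These distributions are well defined because $0$ is a regular value of $p$. We have $u_-=\bar u$ and $u-\bar u=2\pi i\,\delta(p)$. The aim of this section is the following set of pointwise identities.

\begin{proposition}\label{prop:id}
Let $\xi\in V$ and $2R/T<\omega<1$.
\begin{enumerate}
\item[(a)] At every $x$, we have $B\big(E_+\delta(p),E_-\delta(p)\big)=0$.
\item[(b)] If $\cO=\rr^d$, then at every $x$,
\[
B(u,u)=B\big(u,E_-\delta(p)\big)=B\big(E_+\delta(p),u\big)=0 .
\]
\item[(c)] Let $\cO=\rr^d$, and let $E_+$ and $E_-$ be independent of $v$ for $x$ in an open set $U\subset D$. Put $Q=(k_1^\top u)(k_1u)-(k_2^\top u)(k_2u)$. Then in $U$,
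\[
\av{uQ}=\av{\bar uQ}=-\Div_xB(u,vu^2).
\]
\end{enumerate}
\end{proposition}

We need some notation. Let $\cL_j$ be the gain operator with kernel $k_j$. Let $G_0$, $G$ and $G_j$ be the forward solution operators of
\[
\partial_t+v\cdot\nabla_x,\qquad \partial_t+v\cdot\nabla_x+a,\qquad \partial_t+v\cdot\nabla_x+a-\cL_j\quad(j=1,2).
\]
They act on sources that vanish in the far past. They are causal, and bounded in $L^2$ over bounded time intervals. By \eqref{eq:E},
\begin{equation}\label{eq:conj}
G=E_-G_0E_-^{-1},\qquad G^\top=E_+G_0^\top E_+^{-1},
\end{equation}
where transposes refer to $(g,f)=\int gf\rd x\rd t\rd v$. Set
\[
\cN_j=\cL_j+\cL_jG_j\cL_j,\qquad \cN=\cN_1-\cN_2,\qquad\text{so that}\quad G_1-G_2=G\cN G .
\]
The pairing $(g,\cN f)$ involves only the values of $f$ and $g$ over $D$.

The fields that isotropic sources and detectors can produce are collected in two spaces. Let $\cF(t_0)$ and $\cG(t_1)$ be the closures in $L^2_{\rm loc}(D\times\rr\times V)$ of
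\[
\{Gq\mid q\in C_c^\infty(\cO\times(t_0,\infty))\}
\quad\text{and}\quad
\{G^\top\psi\mid\psi\in C_c^\infty(\cO\times(-\infty,t_1))\},
\]
where $q$ and $\psi$ do not depend on $v$. The proposition rests on four lemmas.

\begin{lemma}\label{lem:orth}
If $t_1-t_0<T$, then $(g,\cN f)=0$ for all $f\in\cF(t_0)$ and $g\in\cG(t_1)$.
\end{lemma}

The next lemma shows that $\cF(t_0)$ contains strongly anisotropic fields.

\begin{lemma}\label{lem:sheet}
Let $e\in V$ and $\varepsilon>0$. Let $h(y,m)$ be continuous on $\rr\times[-1,1]$ and vanish for $y\ge-R-\varepsilon$. Then
\[
\mathbf{1}_{t>t_0}\,E_-(x,v)\,h\big(e\cdot x-(t-t_0)\,e\cdot v,\ e\cdot v\big)\in\cF(t_0).
\]
\end{lemma}

By superposing these plane waves we can focus inside $D$. Write
\[
\Phi=\xi\cdot x-\omega t,\qquad Jq(x,t,v)=\int_\rr q(x-sv,t-s)\rd s ,
\]
and let $\tau\to+\infty$ be a large parameter.

\begin{lemma}\label{lem:packet}
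Let $\chi\in C_c^\infty(\rr^d\times\rr)$. If $\xi\cdot x-\omega(t-t_0)<-R$ on $\supp\chi$, then $E_-J(e^{i\tau\Phi}\chi)$ differs from an element of $\cF(t_0)$ by $O(\tau^{-\infty})$, uniformly on $D\times\rr\times V$. If $\xi\cdot x+\omega(t_1-t)>R$ on $\supp\chi$, the same holds for $E_+J(e^{-i\tau\Phi}\chi)$ and $\cG(t_1)$.
\end{lemma}

Finally, each further tumble costs one power of $\tau$.

\begin{lemma}\label{lem:exp}
Let $b(x,t,s,v)$ be smooth, with bounded support in $(t,s)$ when $x$ is bounded. For either sign, put
\[
f=e^{i\tau\Phi}\int_0^{\pm\infty}e^{-i\tau sp}\,b\rd s,\qquad
f_1=u_\pm\,b|_{s=0},\qquad f_2=u_\pm^2\,\partial_sb|_{s=0}.
\]
Define $g,g_1,g_2$ in the same way, with their own amplitude and sign, and with $e^{-i\tau\Phi}$ in place of $e^{i\tau\Phi}$. Then
\begin{align*}
(g,\cN f)={}&(i\tau)^{-2}\int B(g_1,f_1)\rd x\rd t
+(i\tau)^{-3}\int\big[B(g_1,f_2)+B(g_2,f_1)\big]\rd x\rd t\\
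&+(i\tau)^{-3}\int\big\langle u\,\big[(k_1^\top g_1)(k_1f_1)-(k_2^\top g_1)(k_2f_1)\big]\big\rangle\rd x\rd t+O(\tau^{-4}).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Fix $x_0$ with $|x_0|<R$. Since $2R/\omega<T$, we can choose
\[
t_0<-\frac{R+\xi\cdot x_0}{\omega},\qquad t_1>\frac{R-\xi\cdot x_0}{\omega},\qquad t_1-t_0<T .
\]
In a small neighbourhood of $(x_0,0)$ we have $t_0<t<t_1$, and both conditions of Lemma~\ref{lem:packet} hold. Take test functions $\chi,\tilde\chi$ supported there, with $\tilde\chi=1$ near $\supp\chi$. Put $q=e^{i\tau\Phi}\chi$ and $\psi=e^{-i\tau\Phi}\tilde\chi$.

Lemmas~\ref{lem:orth} and~\ref{lem:packet} give
\begin{equation}\label{eq:small}
(g,\cN f)=O(\tau^{-\infty})
\end{equation}
for $f=E_-Jq$ and $g=E_+J\psi$. Here we use that, over $D$, the field $f$ vanishes before a fixed time and $g$ after a fixed time, so that only a bounded time interval enters. If $\cO=\rr^d$, we may also take $f=Gq$ or $g=G^\top\psi$, or both.

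Since $\int_\rr=\int_0^\infty-\int_0^{-\infty}$, Lemma~\ref{lem:exp} applies to all these fields. Their leading coefficients are
\[
E_-Jq:\ 2\pi i\chi E_-\delta(p),\quad\ 
E_+J\psi:\ 2\pi i\tilde\chi E_+\delta(p),\quad\ 
Gq:\ \chi u,\quad\ 
G^\top\psi:\ \tilde\chi u .
\]
The coefficient of $\tau^{-2}$ in \eqref{eq:small} vanishes for every $\chi$. This proves (a) and (b).

For (c), let $x_0\in U$ and let both test functions be supported in $U\times\rr$. Then $E_-q$ and $E_+\psi$ are isotropic. Consider
\[
f^\pm=E_-\int_0^{\pm\infty}q(x-sv,t-s)\rd s,\qquad
g^\pm=E_+\int_0^{\pm\infty}\psi(x+sv,t+s)\rd s .
\]
By \eqref{eq:conj}, $f^+=G(E_-q)$ and $g^+=G^\top(E_+\psi)$. Moreover $f^-=f^+-E_-Jq$ and $g^-=g^+-E_+J\psi$. So \eqref{eq:small} holds for the pairs $(g^+,f^+)$ and $(g^-,f^-)$. Their coefficients are
\[
f_1=E_-\chi u_\pm,\qquad f_2=-E_-u_\pm^2(\partial_t+v\cdot\nabla_x)\chi ,
\]
and, near $\supp\chi$, $g_1=E_+u_\pm$ and $g_2=0$.

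By \eqref{eq:E}, $v\cdot\nabla_x(E_+E_-)=0$ for all $v$, so $E_+E_-$ is locally constant in $U$. In the coefficient of $\tau^{-3}$, the term with $\partial_t\chi$ integrates to zero. Integrating by parts in $x$, we obtain
\[
\Div_xB(u_\pm,vu_\pm^2)+\big\langle u\,\big[(k_1^\top u_\pm)(k_1u_\pm)-(k_2^\top u_\pm)(k_2u_\pm)\big]\big\rangle=0 .
\]
The upper sign gives the formula for $\av{uQ}$. The complex conjugate of the equation with the lower sign gives the formula for $\av{\bar uQ}$.
\end{proof}

It remains to prove the four lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:orth}]
Let $q$ and $\psi$ be as in the definitions of $\cF(t_0)$ and $\cG(t_1)$. Put $F_1=G_1q$, and let $F_2$ be the forward solution of
\[
(\partial_t+v\cdot\nabla_x+a-\cL_2)F_2-\kappa\av{F_2}=q-\kappa\av{F_1}.
\]
For $j=1,2$, the function $e^{-|V|\kappa t}F_j$ solves the transport equation in \eqref{eq:model} with kernel $K_j$ and with the isotropic source $e^{-|V|\kappa t}(q-\kappa\av{F_1})$. This source vanishes for $t<t_0$. It is supported in $\cO$, because $\kappa=0$ when $\cO\ne\rr^d$.

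By Duhamel's formula and the equality of the data, $\av{F_1}=\av{F_2}$ in $\cO$ for $t<t_0+T$. For these times the terms with $\kappa$ cancel, so $F_2=G_2q$. Hence
\[
(G^\top\psi,\cN Gq)=(\psi,(G_1-G_2)q)=0 .
\]
By causality the pairing involves only $t_0\le t\le t_1$, so the identity passes to the closures.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sheet}]
By the Weierstrass theorem, $h$ is a locally uniform limit of finite sums of terms $m^n\varphi_n(y)$, with $\varphi_n$ smooth and zero for $y\ge-R-\varepsilon/2$. Each $\varphi_n$ is the $n$-th derivative of a function with the same properties. So it suffices to treat $h=m^n\varphi^{(n)}(y)$ with such a $\varphi$.

Let $0<\nu<\varepsilon/2$, and let $\eta\in C_c^\infty((t_0,t_0+\nu))$ be nonnegative with integral one. Take
\[
q(x,t)=(-1)^n\varphi(e\cdot x)\,\eta^{(n)}(t).
\]
This source is supported outside $D$. Cutting it off at large $|x|$ and using the finite speed, we see that $Gq\in\cF(t_0)$.

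A ray that goes from $\supp q$ into the convex set $D$ has not met $D$ before. Hence $Gq=E_-G_0q$ over $D$, by \eqref{eq:conj}. Over $D$, the function $G_0q$ vanishes for $t\le t_0+\nu$. For later times, integration by parts gives
\[
G_0q=(e\cdot v)^n\int\eta(s)\,\varphi^{(n)}\big(e\cdot x-(t-s)\,e\cdot v\big)\rd s .
\]
Now let $\nu\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:packet}]
Fourier inversion in $x$, written in polar coordinates, gives
\[
J(e^{i\tau\Phi}\chi)(x,t,v)=\int_V h_e\big(e\cdot x-(t-t_0)\,e\cdot v,\ e\cdot v\big)\rd e ,
\]
where
\[
h_e(y,m)=\frac1{(2\pi)^d}\int_0^\infty r^{d-1}\iint
e^{ir(y-e\cdot z+(s-t_0)m)}\,e^{i\tau(\xi\cdot z-\omega s)}\chi(z,s)\rd z\rd s\rd r .
\]
The inner double integral decays rapidly in $|re-\tau\xi|+|rm-\tau\omega|$. In particular $h_e(y,m)$ is continuous in all variables. Choose $\varepsilon>0$ with $\xi\cdot z-\omega(s-t_0)\le-R-4\varepsilon$ on $\supp\chi$. We claim that, uniformly,
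\begin{equation}\label{eq:hsmall}
h_e(y,m)=O(\tau^{-\infty})\qquad\text{if }y\ge-R-2\varepsilon\text{ or }m\le0 .
\end{equation}

By the rapid decay, we may insert a factor $\zeta(r/\tau)$, where $\zeta\in C_c^\infty((0,\infty))$ equals one near $1$. For the same reason we may assume that $(e,m)$ lies in any fixed neighbourhood of $(\xi,\omega)$. If this neighbourhood is small, then $m>0$, so $y\ge-R-2\varepsilon$, and
\[
y-e\cdot z+(s-t_0)m\ge\varepsilon\qquad\text{on }\supp\chi .
\]
Repeated integration by parts in $r$ now proves \eqref{eq:hsmall}.

Multiply $h_e$ by a cutoff in $y$ that equals one for $y\le-R-2\varepsilon$ and zero for $y\ge-R-\varepsilon$. By \eqref{eq:hsmall}, the error is $O(\tau^{-\infty})$. Inserting the factor $\mathbf 1_{t>t_0}$ causes an error of the same size, because for $x\in D$ and $t\le t_0$ the arguments of $h_e$ satisfy $y\ge-R$ or $m\le0$. After these changes and multiplication by $E_-$, the integrand lies in $\cF(t_0)$ by Lemma~\ref{lem:sheet}. So does its integral over $e$.

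The second statement follows from the first by the substitution $(t,v,\xi)\mapsto(-t,-v,-\xi)$, which turns $G^\top$ into the forward operator for the coefficient $a(x,-v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $c(s,v)$ be smooth with compact support. For every $N$,
\begin{equation}\label{eq:osc}
\int_V\int_0^{\pm\infty}e^{-i\tau sp}c\rd s\rd v
=\sum_{n<N}(i\tau)^{-n-1}\av{u_\pm^{n+1}\,\partial_s^nc|_{s=0}}+O(\tau^{-N-1}).
\end{equation}
To see this, use a partition of unity on $V$. Where $p\ne0$, integrate by parts in $s$. Near $\{p=0\}$, take $p$ as one of the coordinates. The integral over $v$ then has the form $\hat c(s,\tau s)$, where $\hat c$ is smooth and is a Schwartz function of its second argument. Substitute $s=r/\tau$, expand $\hat c(r/\tau,r)$ in its first argument, and use
\[
\int_0^{\pm\infty}\frac{r^n}{n!}e^{-irp}\rd r=\big(i(p\mp i0)\big)^{-n-1}.
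\]
The error in \eqref{eq:osc} is controlled by the support and finitely many derivatives of $c$. So the expansion may be differentiated in parameters.

Say that a family of functions has \emph{order $-n$} if it equals $e^{i\tau\Phi}c_\tau(x,t,v)$, where the $c_\tau$ have a common compact support and are $O(\tau^{-n})$ with all derivatives. By \eqref{eq:osc},
\[
\cL_jf=e^{i\tau\Phi}\big[(i\tau)^{-1}k_jf_1+(i\tau)^{-2}k_jf_2\big]+\text{a term of order }{-3}.
\]
Next,
\[
G(e^{i\tau\Phi}c_\tau)=e^{i\tau\Phi}\int_0^\infty e^{-i\tau sp}\,e^{-\int_0^sa(x-rv,v)\rd r}\,c_\tau(x-sv,t-s,v)\rd s .
\]
Thus $\cL_jG$ maps a family $e^{i\tau\Phi}c_\tau$ of order $-n$ to $e^{i\tau\Phi}(i\tau)^{-1}k_j(uc_\tau)$ plus a term of order $-n-2$. Likewise, pairing such a family with $g$ gives
\[
(i\tau)^{-1}\int\av{g_1c_\tau}\rd x\rd t+(i\tau)^{-2}\int\av{g_2c_\tau}\rd x\rd t+O(\tau^{-n-3}).
\]

Now write
\[
\cN_j=\cL_j+\cL_jG\cL_j+(\cL_jG)^2\cL_j+\cL_jG_j(\cL_jG)^2\cL_j .
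\]
The first two terms give the stated coefficients, and the third contributes $O(\tau^{-4})$. In the last term, $\cL_j^\top g=O(\tau^{-1})$ and $(\cL_jG)^2\cL_jf=O(\tau^{-3})$, both with fixed compact supports. The $L^2$ bound for $G_j$ then gives $O(\tau^{-4})$.
\end{proof}

\section{Determining $K$ in the plane}\label{sec:K}

In this section we prove Theorem~\ref{thm:2d}. What is special about $d=2$ is that $\{p=0\}$ consists of just two velocities. Write $v(\theta)=(\cos\theta,\sin\theta)$ and
\[
\xi=v(\alpha+\gamma),\qquad \omega=\cos\gamma,\qquad \beta=\alpha+2\gamma .
\]
Then $p$ vanishes at $\theta=\alpha$ and $\theta=\beta$. Proposition~\ref{prop:id} applies when $(\alpha,\beta)$ lies in the band
\[
S=\{0<\beta-\alpha<2\arccos(2R/T)\}.
\]
For any $\alpha,\beta$, define a distribution $\ell=\ell_{\alpha\beta}$ on the circle by
\[
\av{\ell\,e^{in\theta}}=\begin{cases}e^{in\alpha},&n\ge0,\\ e^{in\beta},&n\le0.\end{cases}
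\]
For $\operatorname{Im}\gamma<0$, the residue theorem gives
\[
\int_0^{2\pi}\frac{e^{in\theta}}{\cos\theta-\cos\gamma}\rd\theta=\frac{2\pi i}{\sin\gamma}\,e^{-i|n|\gamma}.
\]
Letting $\gamma$ become real, we find
\begin{equation}\label{eq:ell}
u=\frac{2\pi i}{\sin\gamma}\,\ell,\qquad
\delta(p)=\frac{\delta_\alpha+\delta_\beta}{\sin\gamma},\qquad
\ell+\bar\ell=\delta_\alpha+\delta_\beta .
\end{equation}
The last identity holds for all $\alpha,\beta$, directly from the definition.

We use the theorem of F.~and M.~Riesz in the following form \cite[Theorem~17.18]{Rudin}: a nonzero $L^2$ function on the circle whose Fourier modes are bounded from one side is nonzero almost everywhere. Its first consequence is that the band $S$ suffices.

\begin{lemma}\label{lem:band}
Let $Z(\alpha,\beta)$ be smooth and periodic, with no Fourier modes $e^{ij\alpha+in\beta}$ such that $j<0<n$. If $Z=0$ on $S$, then $Z=0$. For any smooth kernel $C$, the functions $C(\ell,\ell)$, $C(\ell,\delta_\alpha)$ and $C(\ell,\delta_\beta)$ have no such modes.
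\end{lemma}

Let $U=\{x\mid B(x,\cdot,\cdot)\ne0\}$, an open subset of $D$. Let
\[
\Gamma(x,\theta,\theta')=\sum_{m,n\ge1}\Gamma_{mn}(x)\,e^{im\theta-in\theta'}
\]
be the part of the Fourier series of $B$ with positive modes in $\theta$ and negative modes in $\theta'$. It is smooth and has compact support in $x$. The next two lemmas describe the kernels on $U$.

\begin{lemma}\label{lem:first}
For $x\in U$, the factors $E_\pm$ are independent of $v$, and
\begin{equation}\label{eq:BGamma}
B(\theta,\theta')=\Gamma(\theta,\theta')-\Gamma(\theta',\theta).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:second}
For $x\in U$, we have $K_2=K_1^\top$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
By Lemma~\ref{lem:first}, Proposition~\ref{prop:id}(c) applies on $U$. By Lemma~\ref{lem:second}, $Q=0$ there. So
\begin{equation}\label{eq:div}
\Div_xB(u,vu^2)=0\qquad\text{for }x\in U,\ (\alpha,\beta)\in S .
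\end{equation}

To evaluate this, let $\xi$ vary in $\rr^2$ with $\omega$ fixed, and note that $vu^2=-\nabla_\xi u$. For nearby $\xi'$, the distribution $u$ is a smooth scalar multiple of $\ell_{\alpha'\beta'}$, where $\alpha',\beta'$ are the zeros of $v\cdot\xi'-\omega$. Implicit differentiation gives
\[
\nabla_\xi\alpha=-\frac{v(\alpha)}{\sin\gamma},\qquad \nabla_\xi\beta=\frac{v(\beta)}{\sin\gamma}.
\]
By \eqref{eq:BGamma},
\[
B(\ell_{\alpha\beta},\ell_{\alpha'\beta'})=\Gamma(\alpha,\beta')-\Gamma(\alpha',\beta).
\]
This vanishes at $\xi'=\xi$, so the derivative of the scalar multiple does not contribute. Thus \eqref{eq:div} reads
\begin{equation}\label{eq:pde}
v(\alpha)\cdot\nabla_x\partial_\alpha\Gamma(x,\alpha,\beta)+v(\beta)\cdot\nabla_x\partial_\beta\Gamma(x,\alpha,\beta)=0 .
\end{equation}
The left side has no negative modes in $\alpha$, so Lemma~\ref{lem:band} extends \eqref{eq:pde} to all $\alpha,\beta$. By continuity it holds for $x\in\overline U$, and outside $\overline U$ it is trivial.

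Let $\partial=(\partial_{x_1}-i\partial_{x_2})/2$, so that $v(\theta)\cdot\nabla_x=e^{i\theta}\partial+e^{-i\theta}\bar\partial$. Set $\Gamma_{mn}=0$ if $m\le0$ or $n\le0$. The coefficient of $e^{im\alpha-in\beta}$ in \eqref{eq:pde} gives
\[
(m+1)\,\bar\partial\Gamma_{m+1,n}
=-(m-1)\,\partial\Gamma_{m-1,n}+(n+1)\,\partial\Gamma_{m,n+1}+(n-1)\,\bar\partial\Gamma_{m,n-1}.
\]
Suppose that all coefficients with first index at most $m$ vanish, as they do for $m=0$. Then each $\Gamma_{m+1,n}$ is holomorphic in $x_1+ix_2$ and has compact support, so it is zero. By induction $\Gamma=0$. Now \eqref{eq:BGamma} shows that $U$ is empty.
\end{proof}

We turn to the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Let $z_{jn}$ be the Fourier coefficients of $Z$. The $N$-th Fourier coefficient of $\alpha\mapsto Z(\alpha,\alpha+s)$ is $\sum_nz_{N-n,n}e^{ins}$. It contains only modes $n\le\max(N,0)$ and vanishes on an interval of $s$. By the Riesz theorem it is zero.

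For the last statement, $C(\ell,\ell)$ and $C(\ell,\delta_\alpha)$ have no positive modes in $\beta$, and $C(\ell,\delta_\beta)$ has no negative modes in $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Fix $x\in U$ and put $C(\theta,\theta')=B(\theta,\theta')E_-(\theta')$. Proposition~\ref{prop:id}(b), \eqref{eq:ell} and Lemma~\ref{lem:band} give
\begin{equation}\label{eq:two}
C(\ell,\delta_\alpha+\delta_\beta)=0,\qquad B(\ell,\ell)=0\qquad\text{for all }\alpha,\beta .
\end{equation}
Since the loss rates agree, \eqref{eq:gainloss} also gives $\int B(\theta,\theta')\rd\theta=0$.

\emph{The structure of $C$.} By \eqref{eq:ell}, the real part of the first identity in \eqref{eq:two} says that
\[
C(\alpha,\alpha)+C(\alpha,\beta)+C(\beta,\alpha)+C(\beta,\beta)=0 .
\]
Taking $\beta=\alpha$ shows that $C$ vanishes on the diagonal. Hence $C^\top=-C$.

Write $C=\sum c_{jn}e^{ij\theta+in\theta'}$. We know that $c_{0n}=0$, and so $c_{n0}=0$. For $j,n>0$, the coefficient of $e^{ij\alpha+in\beta}$ in $C(\ell,\delta_\alpha+\delta_\beta)$ is $2\pi c_{jn}$. Thus $c_{jn}=0$, and $c_{-j,-n}=0$ because $C$ is real.

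Let $H\subset L^2(V)$ be the closed span of the modes $e^{in\theta}$ with $n\ge1$, and let $\Pi$ be the orthogonal projection onto $H$. We have shown that the integral operator $C$ is compact and skew-adjoint, annihilates constants, and commutes with $\Pi$. Since $C$ is real and nonzero, $C|_H\ne0$.

\emph{A commuting Toeplitz operator.} Let $M$ denote the function $1/E_-$ and also multiplication by it. As operators, $B=CM$ and $B+B^\top=CM-MC$. Let $b_{jn}$ be the Fourier coefficients of $B$. For $j,n>0$, the coefficient of $e^{ij\alpha-in\beta}$ in $B(\ell,\ell)=0$ gives $b_{j,-n}+b_{-n,j}=0$. This means that $\Pi(B+B^\top)\Pi=0$. So $C|_H$ commutes with the self-adjoint Toeplitz operator $\Pi M|_H$.

The operator $C|_H$ has a nonzero eigenvalue. Its eigenspace is finite dimensional and invariant under $\Pi M|_H$. Therefore $\Pi Mw=\lambda w$ for some real $\lambda$ and some nonzero $w\in H$.

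We now follow Hartman and Wintner \cite{HW}. The function $(M-\lambda)w$ has only modes $\le0$, and $\bar w$ has only modes $\le-1$. So the real function $(M-\lambda)|w|^2$ has only negative modes, and it must vanish. By the Riesz theorem $w\ne0$ almost everywhere. Hence $M=\lambda$, and $E_-$ is independent of $v$.

\emph{Conclusion.} Now $B$ is a constant multiple of $C$, which proves \eqref{eq:BGamma}. In particular $B^\top=-B$, so Proposition~\ref{prop:id}(b) also gives $B(u,E_+\delta(p))=0$. The same argument with $E_+$ in place of $E_-$ shows that $E_+$ is independent of $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Fix $x\in U$. Put $k=(k_1+k_2)/2$ and $A=k-k^\top$. Since $k_{1,2}=k\pm B/2$ and $B^\top=-B$, we have
\[
Q=-(Au)(Bu).
\]
Proposition~\ref{prop:id}(c) gives $\av{\delta(p)Q}=0$. By \eqref{eq:ell}, this is
\[
(A\ell)(\alpha)\,(B\ell)(\alpha)+(A\ell)(\beta)\,(B\ell)(\beta)=0\qquad\text{on }S .
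\]
By \eqref{eq:two} and antisymmetry, $(B\ell)(\beta)=-(B\ell)(\alpha)$. By \eqref{eq:BGamma}, $(B\ell)(\alpha)=\Gamma(\alpha,\beta)-\Gamma(\alpha,\alpha)$. The identity therefore factors:
\begin{equation}\label{eq:factor}
\big[\Gamma(\alpha,\beta)-\Gamma(\alpha,\alpha)\big]\,\big[(A\ell)(\alpha)-(A\ell)(\beta)\big]=0\qquad\text{on }S .
\end{equation}

Suppose that the first factor vanishes on an open rectangle. It has only modes $\le0$ in $\beta$. By the Riesz theorem, $\Gamma(\alpha,\cdot)$ is constant, and hence zero, for all $\alpha$ in an interval. The Riesz theorem in $\alpha$ then gives $\Gamma=0$, contrary to $x\in U$.

So the first factor is nonzero on a dense set, and the second vanishes on $S$. The second factor equals $A(\ell,\delta_\beta-\delta_\alpha)$, so it vanishes everywhere by Lemma~\ref{lem:band}. By \eqref{eq:ell} and antisymmetry, its real part is $A(\alpha,\beta)$. Thus $A=0$, and $k_1^\top=k-B/2=k_2$.
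\end{proof}

\begin{remark}
By \eqref{eq:E}, Lemma~\ref{lem:first} alone shows that on $U$ the loss rate has the form $|V|\kappa-v\cdot\nabla c(x)$. This is the classical chemotactic response, so the second order identity is needed in a case of real interest.
\end{remark}

\begin{remark}
The assumption outside $D$ cannot simply be dropped, because transposition is a true ambiguity in homogeneous media. Consider $\kappa\pm\varepsilon\sin(\theta-\theta')$ on the whole plane, with $0<\varepsilon<\kappa$. For either kernel, the map $\phi\mapsto\rho_\phi(\cdot,t)$ commutes with translations and rotations. It is therefore a radial Fourier multiplier and commutes with reflections. A reflection exchanges the two kernels, so they have the same data.
\end{remark}

\section{Three dimensions and exterior data}\label{sec:3d}

In three dimensions a mirror ambiguity can be confined to a bounded region. The positive results follow from Proposition~\ref{prop:id} by averaging over the orthogonal group.

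\begin{proof}[Proof of Theorem~\ref{thm:3d}]
(a) Both kernels are smooth and positive, and their loss rate is $4\pi\kappa$. Fix $t$, and let $\Lambda_\pm$ be the bounded operator $\phi\mapsto\rho_\phi(\cdot,t)$ on $L^2(\rr^3)$ for $K_\pm$. The inversion $(x,v,v')\mapsto(-x,-v,-v')$ exchanges $K_+$ and $K_-$. So
\[
\Lambda_-=I\Lambda_+I,\qquad\text{where }I\phi(x)=\phi(-x).
\]
The kernel $K_+$ is invariant under $SO(3)$, so $\Lambda_+$ commutes with rotations. It therefore preserves each isotypic component of $L^2(\rr^3)$. The $n$-th component is spanned by radial functions times spherical harmonics of degree $n$, and $I$ acts on it as $(-1)^n$. Hence $\Lambda_+$ commutes with $I$, and $\Lambda_-=\Lambda_+$.

(b) By Proposition~\ref{prop:sigma}, at a fixed $x$ we have $B=\sigma(v')\,b(v\cdot v')$ with $b=P_1-P_2$. The function
\[
z\mapsto\iint\frac{\sigma(v')\,b(v\cdot v')}{(v\cdot\xi-z)(v'\cdot\xi-z)}\rd v\rd v'
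\]
is holomorphic off $[-1,1]$. It extends continuously from above to the interval $(2R/T,1)$, where it equals $B(u,u)=0$. So it vanishes identically, for every $\xi$. Replace $\xi$ by $\Omega\xi$, change variables, and average over $\Omega\in O(3)$. This replaces $\sigma$ by its positive mean, which we cancel.

By the Funk--Hecke formula, the kernel $b(v\cdot v')$ acts on spherical harmonics of degree $n$ as a number $b_n$. Suppose that $n$ is the least degree with $b_n\ne0$. In the expansion at $z=\infty$, the coefficient of $z^{-2n-2}$ is
\[
\sum_{j+m=2n}\iint b(v\cdot v')\,(v\cdot\xi)^j(v'\cdot\xi)^m\rd v\rd v' .
\]
Only $j=m=n$ contributes. That term is $b_n$ times the squared norm of the degree $n$ component of $(v\cdot\xi)^n$, which is not zero. This contradiction shows that $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Proposition~\ref{prop:sigma} determines $\sigma$. Fix $x$ and write $B=b(v\cdot v')$. Average Proposition~\ref{prop:id}(a) over $O(d)$ as above. The weight $E_+(v)E_-(v')$ becomes a positive continuous function $W(v\cdot v')$. With $F=bW$, we obtain
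\[
\iint F(v\cdot v')\,\delta(p(v))\,\delta(p(v'))\rd v\rd v'=0,\qquad 2R/T<\omega<1 .
\]

If $d=2$, this says that $F(1)+F(2\omega^2-1)=0$. Letting $\omega\to1$ gives $F(1)=0$, and then $F(2\omega^2-1)=0$.

If $d=3$, put $s=1-\omega^2$. Two points of the circle $\{p=0\}$ whose azimuths differ by $\varphi$ satisfy $v\cdot v'=1-2s\sin^2(\varphi/2)$. Hence
\[
0=\int_0^\pi F\big(1-2s\sin^2(\varphi/2)\big)\rd\varphi=\int_0^s\frac{F(1-2y)}{\sqrt y\,\sqrt{s-y}}\rd y
\]
for $0<s<1-(2R/T)^2$. Abel inversion gives $F(1-2y)=0$ on the same interval.

In both cases $b(\cos\vartheta)=0$ when $2R/T<\cos(\vartheta/2)<1$. Continuity gives the endpoints.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have answered the question of \cite{HKLT} for experiments in which both the preparation and the measurement are macroscopic. For a smooth, localized stimulus, such experiments determine the whole tumbling kernel in the plane. In three dimensions they do not, so general kernels require additional data there.

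Several questions remain open.
\begin{itemize}
\item \emph{Stability.} Our theorems concern uniqueness. Lemma~\ref{lem:sheet} differentiates the data arbitrarily often in time, and we expect the recovery of a general kernel to be severely ill-posed. We prove no estimate.
\item \emph{Hypotheses.} With velocity control, continuous kernels and arbitrarily short times suffice \cite{HKLT}. We use smoothness, a constant kernel outside $D$, and $T>2R$. We do not know whether Theorem~\ref{thm:2d} holds for shorter times or for an arbitrary known exterior medium.
\item \emph{Three dimensions.} It would be useful to describe all pairs of kernels with equal data, and to decide whether measuring the flux $\av{vf}$ restores uniqueness.
\item \emph{Exterior data.} We do not know whether a general planar kernel is determined when sources and detectors stay outside $D$.
\end{itemize}

\begin{thebibliography}{99}
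\bibitem{Alt} W.~Alt, Biased random walk models for chemotaxis and related diffusion approximations, \emph{J. Math. Biol.} 9 (1980), 147--177.
\bibitem{ABK} E.~V.~Arbuzov, A.~L.~Bukhgeim and S.~G.~Kazantsev, Two-dimensional tomography problems and the theory of $A$-analytic functions, \emph{Siberian Adv. Math.} 8 (1998), 1--20.
\bibitem{Bal} G.~Bal, Inverse transport theory and applications, \emph{Inverse Problems} 25 (2009), 053001.
\bibitem{BJ} G.~Bal and A.~Jollivet, Time-dependent angularly averaged inverse transport, \emph{Inverse Problems} 25 (2009), 075010. Extended version: arXiv:0902.3432.
\bibitem{BLM} G.~Bal, I.~Langmore and F.~Monard, Inverse transport with isotropic sources and angularly averaged measurements, \emph{Inverse Probl. Imaging} 2 (2008), 23--42.
\bibitem{BM} G.~Bal and F.~Monard, Inverse transport with isotropic time-harmonic sources, arXiv:1110.3270.
\bibitem{CMT} J.~A.~Carrillo, J.~Ma and M.~Tang, Bridging scales in chemotaxis: scale-uniform forward stability for run-and-tumble kernel estimation, arXiv:2608.06390.
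\bibitem{Case} K.~M.~Case, Inverse problem in transport theory, \emph{Phys. Fluids} 16 (1973), 1607--1611.
\bibitem{CS} M.~Choulli and P.~Stefanov, Inverse scattering and inverse boundary value problems for the linear Boltzmann equation, \emph{Comm. Partial Differential Equations} 21 (1996), 763--785.
\bibitem{GSU} T.~Ghosh, M.~Salo and G.~Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.
\bibitem{HW} P.~Hartman and A.~Wintner, The spectra of Toeplitz's matrices, \emph{Amer. J. Math.} 76 (1954), 867--882.
\bibitem{HKLT} K.~Hellmuth, C.~Klingenberg, Q.~Li and M.~Tang, Kinetic chemotaxis tumbling kernel determined from macroscopic quantities, arXiv:2206.01629.
\bibitem{HKLT2} K.~Hellmuth, C.~Klingenberg, Q.~Li and M.~Tang, Reconstructing the kinetic chemotaxis kernel using macroscopic data: well-posedness and ill-posedness, arXiv:2309.05004.
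\bibitem{Langmore} I.~Langmore, The stationary transport problem with angularly averaged measurements, \emph{Inverse Problems} 24 (2008), 015024.
\bibitem{ODA} H.~G.~Othmer, S.~R.~Dunbar and W.~Alt, Models of dispersal in biological systems, \emph{J. Math. Biol.} 26 (1988), 263--298.
\bibitem{Rudin} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw--Hill, 1987.
\end{thebibliography}

\bigskip
\noindent\textbf{Correction.} In the proof of Lemma~\ref{lem:first}, the coefficient of $e^{ij\alpha+in\beta}$ in $C(\ell,\delta_\alpha+\delta_\beta)$ is $c_{jn}$, without the factor $2\pi$. The conclusion $c_{jn}=0$ is unchanged.

\end{document}
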